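\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\calT}{\mathcal T}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\newcommand{\calG}{\mathcal G}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\re}{Re}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\,#1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the asymptotic formula for partition parts in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Nazaroglu, and van Ittersum determined every exponentially large term in the number of parts congruent to $r$ modulo $R$ among the partitions of $n$. We give a short proof of their formula, based on Hurwitz's functional equation and on integration over complete Ford circles. The proof also removes their hypothesis $24\nmid R$ and lowers the error term from $O_R(n^{3/4}\log n)$ to $O_R(n^{1/4}\log n)$.
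\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The Circle Method describes the number $p(n)$ of partitions of $n$ with great precision because its generating function is essentially modular. Counting the parts of these partitions multiplies the generating function by a Lambert series, and modularity is lost. This note shows that, for parts in an arithmetic progression, one nevertheless needs little more than Rademacher's argument for $p(n)$.

Fix $R\in\N$ and $r\in\{1,\dots,R\}$; we suppress both from the notation. Let $\calT(n)$ be the total number of parts congruent to $r\pmod R$, counted with multiplicity, in the partitions of $n$. Exactly $p(n-ab)$ of these partitions contain the part $b$ at least $a$ times. Hence\footnote{We write $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$. The symbol $\delta_{\mathcal S}$ is $1$ or $0$ according as $\mathcal S$ holds or not, and $\int_{(c)}$ runs upwards along the line with real part $c$. Powers and logarithms are principal.}
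\begin{equation}\label{eq:gen}
\sum_{n\ge1}\calT(n)q^{n-\frac1{24}}=\frac{F(\tau)}{\eta(\tau)},
\qquad\text{where}\quad
F(\tau):=\sum_{\substack{a,b\ge1\\ b\equiv r\pmod R}}q^{ab},
\quad
\eta(\tau):=q^{\frac1{24}}\prod_{j\ge1}\left(1-q^j\right).
\end{equation}

The behavior of $F$ at rationals was found by Bringmann, Nazaroglu, and van Ittersum \cite{BNI}. To state it, we attach to each $\bm m=(m_1,m_2)\in\calM:=(\Z\setminus\{0\})^2$ the numbers
\[
\mu=\mu(\bm m):=\frac{m_1m_2}{R},\qquad
\sigma=\sigma(\bm m):=\frac{\sgn(m_1)+\sgn(m_2)}2,
\]
and the following linear functional, which acts on functions of the variable $x>0$:
\begin{equation}\label{eq:Lambda}
\Lambda_{\bm m}[g]:=\PV\int_0^\infty\frac{x\,g(x)}{\mu(x-\mu)}\,dx+\pi i\sigma g(\mu).
\end{equation}
Here $\PV$ is the Cauchy principal value. If $\mu<0$, then $\sigma=0$ and the last term is absent.

\begin{thm}[{\cite[Theorem 1.1]{BNI}}]\label{thm:transf}
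Let $0\le h<k$ be coprime integers. For $\re(w)>0$ we have
\[
F\!\left(\frac hk+\frac{i}{k^2w}\right)
=C_k\,w\Log(w)+A_{h,k}\,w+B_{h,k}
+\frac{kw}{2\pi}\sum_{\bm m\in\calM}c_{h,k}(\bm m)\,\Lambda_{\bm m}\!\left[e^{-2\pi wx}\right],
\]
with the constants given in \eqref{eq:A}--\eqref{eq:c}.
\end{thm}

\begin{remark}
The variable used in \cite{BNI} is $z=\frac1w$. The two terms of \eqref{eq:Lambda} are summed separately there, and give Mordell-type integrals and indefinite theta functions, respectively.
\end{remark}

The asymptotics of $\calT(n)$ were studied by Beckwith and Mertens. They first treated the difference between the classes $r$ and $-r$, which is governed by a modular form \cite{BM15}, and then found the leading terms of $\calT(n)$ itself \cite{BM17}. The main theorem of \cite{BNI} evaluates $\calT(n)$ up to an error of polynomial size. We prove it in the following stronger form. Let $I_\rho$ be the modified Bessel function and $\mathbb I_\rho:=\frac{\partial}{\partial\rho}I_\rho$.

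\begin{thm}\label{thm:main}
Let $R\in\N$, $r\in\{1,\dots,R\}$, and $n\ge2$. With $n_s:=n-\frac1{24}$ and $X_k:=\frac\pi k\sqrt{\frac{2n_s}3}$,
\begin{align*}
\calT(n)=\frac1{(24n_s)^{\frac14}}&\sum_{k=1}^{\lfloor\sqrt n\rfloor}\Bigg(
\frac{\delta_{\gcd(R,k)\mid r}\,K^{[1]}(n,k)}{\lcm(R,k)}
\left(\log\!\left(\frac{2\sqrt{6n_s}}k\right)I_{\frac12}(X_k)-\mathbb I_{\frac12}(X_k)\right)\\
&+\frac{2\pi K^{[2]}(n,k)}{k^2}I_{\frac12}(X_k)
+\frac{\pi K^{[3]}(n,k)}{k\sqrt{6n_s}}I_{\frac32}(X_k)\\
&+2\pi\sum_{\substack{\alpha_1,\alpha_2\ge1\\ \alpha_1\alpha_2<\frac R{24}}}
\frac{K^{[4]}_{\bm\alpha}(n,k)}k\left(1-\frac{24\alpha_1\alpha_2}R\right)^{\frac14}
I_{\frac12}\!\left(X_k\sqrt{1-\frac{24\alpha_1\alpha_2}R}\right)\\
&+\sum_{\alpha_1,\alpha_2=0}^{R-1}\,\sum_{\kappa_1,\kappa_2=0}^{k-1}
\frac{K^{[5]}_{\bm\alpha,\bm\kappa}(n,k)}k
\PV\!\int_0^{\frac1{24}}\Phi_{k,R\bm\kappa+\bm\alpha}\!\left(\tfrac1{24}-t\right)(24t)^{\frac14}
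I_{\frac12}\!\left(X_k\sqrt{24t}\right)dt\Bigg)\\
&+O_R\!\left(n^{\frac14}\log(n)\right).
\end{align*}
The sums $K^{[1]},\dots,K^{[5]}$ and the kernel $\Phi$ are those of \cite{BNI}, and are recalled in \eqref{eq:K123}--\eqref{eq:Phi}.
\end{thm}

\begin{remark}
Theorem 1.2 of \cite{BNI} has the same main terms, but it assumes $24\nmid R$ and has the error term $O_R(n^{3/4}\log(n))$. The case $24\mid R$ is raised there as a problem. In that case the kernel may have a simple pole at the endpoint $t=0$. The rest of the integrand is $O(\sqrt t)$, so no principal value is needed at this point.
\end{remark}

The proof in \cite{BNI} has two stages. First, Theorem \ref{thm:transf} is derived from the Euler--Maclaurin formula, by evaluating several Fourier integrals. Then the Circle Method is applied to each of five terms, following Bringmann, Craig, and Nazaroglu \cite{BCN}. This involves splitting off and bounding nonprincipal parts, completing each arc to a Hankel contour by four further paths, and estimating the polar and regular parts of $\Phi$ along these paths.

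We shorten both stages. Theorem \ref{thm:transf} comes from one contour shift in a Mellin integral. For Theorem \ref{thm:main}, the point is that the \emph{whole} integrand is absolutely integrable around each Ford circle, all the way down to the cusp. We therefore extend Rademacher's arcs to complete circles before decomposing anything. This is the only approximation made, since the integral over a complete circle can be computed exactly. No principal part has to be isolated, and the position of the poles of $\Phi$ plays no role in the error term.

The tools are classical. The transformation of $\sum_{a,b\ge1}q^{ab}$ goes back to Wigert \cite{Wi}, and its treatment by Mellin transforms to Landau \cite{La}. Twists by rationals were handled with Hurwitz zeta functions by Estermann \cite{Es}. Our proof of Theorem \ref{thm:transf} adapts this method; for $R=k=1$ compare Bettin and Conrey \cite[Theorem 1]{BC}. The path along Ford circles and the completion of its arcs are due to Rademacher \cite{Ra}. It is also well known that decaying exponentials integrate to zero over a complete circle; see \cite[Section 8]{JU} for a recent use. What we add is the observation that these devices apply to $F/\eta$ in one piece, by virtue of the elementary bound in Lemma \ref{lem:Lambda}\,(1). No result of \cite{BCN} or \cite{BNI} is used.

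Section \ref{sec:prelim} collects standard formulas and one lemma on $\Lambda_{\bm m}$. We prove Theorem \ref{thm:transf} in Section \ref{sec:transf}, bound $F$ on Ford circles in Section \ref{sec:bound}, and deduce Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gamma and zeta functions}
For $\re(y)>0$ and $c>0$ we have
\begin{equation}\label{eq:Mellin}
e^{-y}=\frac1{2\pi i}\int_{(c)}\Gamma(s)y^{-s}\,ds,
\end{equation}
and the integrand decays exponentially in vertical strips, by Stirling's formula.

Let $0<x\le1$. We need the following facts on the Hurwitz zeta function $\zeta(s,x):=\sum_{j\ge0}(j+x)^{-s}$ (see \cite[Chapter 13]{WW}). It continues holomorphically to $s\ne1$, grows at most polynomially in vertical strips, and satisfies
\begin{equation}\label{eq:zetavalues}
\zeta(0,x)=\frac12-x,\qquad
\zeta(s,x)=\frac1{s-1}-\frac{\Gamma'}{\Gamma}(x)+O(|s-1|)\quad(s\to1).
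\end{equation}
For $\re(s)>1$, Hurwitz's formula reads
\begin{equation}\label{eq:Hurwitz}
\zeta(1-s,x)=\Gamma(s)\sum_{m\in\Z\setminus\{0\}}\frac{e(-mx)\,e^{\frac{\pi is}2\sgn(m)}}{(2\pi|m|)^s}.
\end{equation}
For $y\in\frac1k\Z$ let $L(s,y):=\sum_{a\ge1}e(ay)a^{-s}=k^{-s}\sum_{a=1}^ke(ay)\zeta(s,\frac ak)$. If $y\in\Z$, then this is $\zeta(s)$. Otherwise it is entire, and $L(1,y)=-\Log(1-e(y))$. In both cases \eqref{eq:zetavalues} gives
\begin{equation}\label{eq:L0}
L(0,y)=-\tfrac12\left(1-i\delta_{y\notin\Z}\cot(\pi y)\right).
\end{equation}

\subsection{Principal value integrals}
Put $G(x):=xg(x)$. As $\frac1{x-\mu}$ is odd about $\mu$, we have
\begin{equation}\label{eq:reg}
\Lambda_{\bm m}[g]=\int_0^\infty\frac{G(x)-\delta_{|x-\mu|<\frac\mu2}G(\mu)}{\mu(x-\mu)}\,dx+\pi i\sigma g(\mu)
\end{equation}
whenever this integral converges absolutely. For $\mu<0$ nothing is subtracted. Let $\|g\|_{\bm m}$ denote the right-hand side of \eqref{eq:reg} with the integrand and the last term replaced by their absolute values. Suppose that $g_y(x)$ is continuous in $(x,y)$ and integrable in $y$ for each $x>0$. Then Fubini's Theorem, applied to \eqref{eq:reg}, shows that
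\begin{equation}\label{eq:Fubini}
\Lambda_{\bm m}\!\left[\int_\R g_y\,dy\right]=\int_\R\Lambda_{\bm m}[g_y]\,dy
\qquad\text{if}\quad\int_\R\|g_y\|_{\bm m}\,dy<\infty.
\end{equation}

\begin{lem}\label{lem:Lambda}
Let $\bm m\in\calM$.
\begin{enumerate}
\item For $\re(w)=1$ we have $\|e^{-2\pi wx}\|_{\bm m}\ll\mu^{-2}\log(2|w|)$, with an absolute implied constant.
\item For $\re(w)>0$ we have
\[
\Lambda_{\bm m}\!\left[e^{-2\pi wx}\right]
=\frac1{2\pi i}\int_{(\frac32)}\frac{\pi e^{\pi i\sigma s}}{\sin(\pi s)}\,\Gamma(s)\,(2\pi|\mu|w)^{-s}\,ds.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $G(x)=xe^{-2\pi wx}$ satisfies $G(x)\ll e^{-2x}$ and $G'(x)\ll|w|e^{-2x}$. So the range $|x-\mu|\ge\frac{|\mu|}2$ contributes $O(\mu^{-2})$, which settles the case $\mu<0$. If $\mu>0$, then the remaining range and the last term of \eqref{eq:reg} contribute
\[
\ll\frac{e^{-\mu}}\mu\int_0^{\frac\mu2}\min\left(|w|,\frac1u\right)du+e^{-2\pi\mu}
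\ll\frac{e^{-\mu}}\mu\log(1+\mu|w|)+e^{-2\pi\mu}
\ll\frac{\log(2|w|)}{\mu^2}.
\]

(2) For $0<\re(\beta)<1$, Euler's integrals \cite[\S6.24]{WW} are
\[
\int_0^\infty\frac{u^{\beta-1}}{1+u}\,du=\frac\pi{\sin(\pi\beta)},\qquad
\PV\int_0^\infty\frac{u^{\beta-1}}{1-u}\,du=\pi\cot(\pi\beta).
\]
Let $\re(s)=\frac32$, and take $\beta=2-s$ and $x=|\mu|u$. We find that $|\mu|^s\Lambda_{\bm m}[x^{-s}]$ equals $\frac{\pi}{\sin(\pi s)}$ if $\sigma=0$, and $\pi\cot(\pi s)+\pi i\sigma$ if $\sigma=\pm1$. In all cases, therefore,
\[
\Lambda_{\bm m}\!\left[x^{-s}\right]=\frac{\pi e^{\pi i\sigma s}}{\sin(\pi s)}\,|\mu|^{-s}.
\]
Moreover $\|x^{-s}\|_{\bm m}\ll_{\mu}|s|$, because here $|G(x)|=x^{-1/2}$ and $|G'(x)|\le|s|x^{-3/2}$. By \eqref{eq:Fubini} we may thus apply $\Lambda_{\bm m}$ under the integral sign in \eqref{eq:Mellin}, with $y=2\pi wx$ and $c=\frac32$. This gives the claim.
\end{proof}

\subsection{Bessel integrals}
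Given $n,k\in\N$, we set, for $\rho>0$ and $t\in\R$,
\[
W_\rho(t):=\frac1{2\pi i}\int_{(1)}w^{-\rho-1}e^{2\pi\left(tw+\frac{n_s}{k^2w}\right)}dw.
\]
This integral converges absolutely. Expand $e^{2\pi n_s/(k^2w)}$ in powers of $\frac1w$ and use Laplace's formula
\[
\frac1{2\pi i}\int_{(1)}w^{-\rho-1}e^{yw}\,dw=\frac{\max(y,0)^\rho}{\Gamma(\rho+1)}\qquad(\rho>0,\ y\in\R).
\]
Comparing with the series $I_\rho(x)=\sum_{j\ge0}\frac{(x/2)^{\rho+2j}}{j!\,\Gamma(\rho+j+1)}$, we obtain
\begin{equation}\label{eq:W}
W_\rho(t)=
\begin{cases}
\left(\frac{k^2t}{n_s}\right)^{\frac\rho2}I_\rho\!\left(X_k\sqrt{24t}\right)&\text{if }t>0,\\
0&\text{if }t\le0.
\end{cases}
\end{equation}
An additional factor $\Log(w)$ in the integrand turns $W_\rho(t)$ into $W^*_\rho(t):=-\frac\partial{\partial\rho}W_\rho(t)$, which also vanishes for $t\le0$.

\section{Expansion at Rationals}\label{sec:transf}

From now on, $0\le h<k$ are coprime, and $0\le h'<k$ is determined by $hh'\equiv-1\pmod k$. The set $\calR_k:=\{R\ell+r:0\le\ell<k\}$ represents the classes modulo $Rk$ that reduce to $r$ modulo $R$. Define
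\begin{align}
A_{h,k}&:=-\frac k{2\pi R}\Bigg(\sum_{\substack{b\in\calR_k\\ k\nmid b}}\Log\!\left(1-e\!\left(\frac{hb}k\right)\right)
+\sum_{\substack{b\in\calR_k\\ k\mid b}}\left(\log\!\left(\frac{2\pi R}k\right)+\frac{\Gamma'}\Gamma\!\left(\frac b{Rk}\right)\right)\Bigg),\label{eq:A}\\
B_{h,k}&:=\frac12\sum_{b\in\calR_k}\left(\frac b{Rk}-\frac12\right)\left(1-i\delta_{k\nmid b}\cot\!\left(\frac{\pi hb}k\right)\right),
\qquad
C_k:=\frac{k^2\,\delta_{\gcd(R,k)\mid r}}{2\pi\lcm(R,k)},\label{eq:BC}\\
c_{h,k}(\bm m)&:=\frac1{Rk}\sum_{a=1}^k\sum_{b\in\calR_k}e\!\left(\frac{hab}k-\frac{m_2a}k-\frac{m_1b}{Rk}\right)\qquad\left(\bm m\in\Z^2\right).\label{eq:c}
\end{align}
The first three are the constants of \cite{BNI}, because $\Log(1-e(y))=\frac12\log(4\sin^2(\pi y))+\pi i(y-\frac12)$ for $0<y<1$. Clearly $|c_{h,k}(\bm m)|\le1$, and $c_{h,k}(\bm m)$ depends only on $\bm m$ modulo $Rk$. The Weil multiplier of \cite{BNI} is
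\begin{equation}\label{eq:psi}
\psi_{h,k}(\bm m):=e\!\left(-\frac{h'm_1m_2}{Rk}\right)c_{h,k}(\bm m)
=\frac1R\sum_{\substack{j\pmod R\\ kj\equiv r+h'm_2\pmod R}}e\!\left(-\frac{jm_1}R\right).
\end{equation}
For the second equality, note that the sum over $a$ in \eqref{eq:c} is $k$ if $b\equiv-h'm_2\pmod k$ and $0$ otherwise, and write $b=kj-h'm_2$. In particular, $\psi_{h,k}(\bm m)$ depends only on $\bm m$ modulo $R$.

\begin{proof}[Proof of Theorem \ref{thm:transf}]
Applying \eqref{eq:Mellin} to each term of $F$ gives
\[
F\!\left(\frac hk+\frac i{k^2w}\right)=\frac1{2\pi i}\int_{(2)}\Gamma(s)Z(s)\left(\frac w{2\pi R}\right)^sds,
\qquad
Z(s):=\sum_{\substack{a,b\ge1\\ b\equiv r\pmod R}}e\!\left(\frac{hab}k\right)\left(\frac{ab}{Rk^2}\right)^{-s}.
\]
Sorting $a$ modulo $k$ and $b$ modulo $Rk$, we see that
\begin{equation}\label{eq:Z}
Z(s)=\sum_{a=1}^k\sum_{b\in\calR_k}e\!\left(\frac{hab}k\right)\zeta\!\left(s,\frac ak\right)\zeta\!\left(s,\frac b{Rk}\right)
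=k^s\sum_{b\in\calR_k}L\!\left(s,\frac{hb}k\right)\zeta\!\left(s,\frac b{Rk}\right).
\end{equation}
So the integrand decays exponentially in vertical strips, and we may move the line to $\re(s)=-\frac12$. The only possible poles on the way are $s=0$ and $s=1$.

We read off the residues from the second expression in \eqref{eq:Z}. At $s=0$ we get $Z(0)=B_{h,k}$, by \eqref{eq:zetavalues} and \eqref{eq:L0}. At $s=1$ we have $\Gamma(s)\zeta(s)=\frac1{s-1}+O(|s-1|)$, so the term indexed by $b$ contributes
\[
-\frac{kw}{2\pi R}\Log\!\left(1-e\!\left(\frac{hb}k\right)\right)\quad\text{if }k\nmid b,
\qquad
\frac{kw}{2\pi R}\left(\Log\!\left(\frac{kw}{2\pi R}\right)-\frac{\Gamma'}\Gamma\!\left(\frac b{Rk}\right)\right)\quad\text{if }k\mid b.
\]
The second case occurs for $\gcd(R,k)\,\delta_{\gcd(R,k)\mid r}$ values of $b$. Hence the residue is $C_kw\Log(w)+A_{h,k}w$.

In the remaining integral we replace $s$ by $1-s$, so that $\re(s)=\frac32$. We then apply \eqref{eq:Hurwitz} to both zeta functions in the first expression in \eqref{eq:Z}. Since $\Gamma(s)\Gamma(1-s)=\frac\pi{\sin(\pi s)}$, the integrand becomes
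\[
\Gamma(1-s)Z(1-s)\left(\frac w{2\pi R}\right)^{1-s}
=\frac{kw}{2\pi}\sum_{\bm m\in\calM}c_{h,k}(\bm m)\frac{\pi e^{\pi i\sigma s}}{\sin(\pi s)}\,\Gamma(s)\,(2\pi|\mu|w)^{-s}.
\]
The quotient $e^{\pi i\sigma s}/\sin(\pi s)$ is bounded on this line, and $\sum_{\bm m}|\mu|^{-3/2}$ converges. We may therefore integrate term by term, and Lemma \ref{lem:Lambda}\,(2) completes the proof.
\end{proof}

\section{Growth along Ford Circles}\label{sec:bound}

As $w$ runs through the line $\re(w)=1$, the point $\frac hk+\frac i{k^2w}$ runs through the Ford circle at $\frac hk$, with the cusp removed. The following bound on this circle is all that the error analysis requires.

\begin{lem}\label{lem:bound}
For $\re(w)=1$ we have $F\!\left(\frac hk+\frac i{k^2w}\right)\ll_Rk|w|\log(2k|w|)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Lambda}\,(1), the sum over $\bm m$ in Theorem \ref{thm:transf} is $O_R(\log(2|w|))$. Since $0\le C_k\le k$, it remains to show that $A_{h,k}$ and $B_{h,k}$ are $O_R(k\log(2k))$.

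Let $d:=\gcd(R,k)\le R$. As $b$ runs through $\calR_k$, the number $\xi=e(\frac{hb}k)$ runs $d$ times through the solutions of $\xi^{k/d}=e(\frac{hr}d)$. In particular,
\[
B_{h,k}\ll k+d\sum_{j=1}^{k-1}\left|\cot\!\left(\frac{\pi j}k\right)\right|\ll_Rk\log(2k).
\]
Summing the logarithmic series over these solutions gives $\sum_\xi\Log(1-y\xi)=\Log(1-y^{k/d}e(\frac{hr}d))$ for $0\le y<1$. Letting $y\to1$, we see that $\sum_{\xi\ne1}\Log(1-\xi)$ equals $\Log(1-e(\frac{hr}d))$ if $d\nmid r$, and $\log(\frac kd)$ if $d\mid r$. So the first sum in \eqref{eq:A} is $O_R(\log(2k))$. So is the second, because it has at most $d$ terms and $\frac1R\le\frac b{Rk}\le1$ in each of them.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By the transformation law of $\eta$ \cite[Theorem 3.4]{Ap}, there is a constant $\nu_{h,k}$ of modulus one with
\begin{equation}\label{eq:eta}
\eta\!\left(\frac hk+\frac i{k^2w}\right)=\nu_{h,k}^{-1}\sqrt{kw}\ \eta\!\left(\frac{h'}k+iw\right)\qquad(\re(w)>0).
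\end{equation}
Put $\omega_{h,k}:=\nu_{h,k}\,e(-\frac{h'}{24k}-\frac{n_sh}k)$, and let $\sum_h$ run over $0\le h<k$ with $\gcd(h,k)=1$. The quantities in Theorem \ref{thm:main} are
\begin{gather}
K^{[1]}(n,k):=\sum_h\omega_{h,k},\quad
K^{[2]}(n,k):=\sum_h\omega_{h,k}A_{h,k},\quad
K^{[3]}(n,k):=\sum_h\omega_{h,k}B_{h,k},\label{eq:K123}\\
K^{[4]}_{\bm\alpha}(n,k):=\frac i2\sum_h\omega_{h,k}\,e\!\left(\frac{h'\alpha_1\alpha_2}{Rk}\right)\big(\psi_{h,k}(\bm\alpha)-\psi_{h,k}((R,R)-\bm\alpha)\big),\\
K^{[5]}_{\bm\alpha,\bm\kappa}(n,k):=\sum_h\omega_{h,k}\,e\!\left(\frac{h'(R\kappa_1+\alpha_1)(R\kappa_2+\alpha_2)}{Rk}\right)\psi_{h,k}(\bm\alpha),\\
\Phi_{k,\bm\lambda}(x):=\sum_{\substack{\bm m\in\calM\\ \bm m\equiv\bm\lambda\pmod{Rk}}}\frac x{\mu(x-\mu)}.\label{eq:Phi}
\end{gather}
By \eqref{eq:psi} and the periodicity of $\psi_{h,k}$, we have
\begin{equation}\label{eq:K45}
K^{[4]}_{\bm\alpha}(n,k)=\frac i2\sum_h\omega_{h,k}\big(c_{h,k}(\bm\alpha)-c_{h,k}(-\bm\alpha)\big),
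\qquad
K^{[5]}_{\bm\alpha,\bm\kappa}(n,k)=\sum_h\omega_{h,k}\,c_{h,k}(R\bm\kappa+\bm\alpha).
\end{equation}

We first express $\calT(n)$ through integrals over complete Ford circles. The integrand is
\[
\calG_{h,k}(w):=(kw)^{-\frac52}F\!\left(\frac hk+\frac i{k^2w}\right)
\sum_{j\ge0}p(j)\,e\!\left(\frac{jh'}k\right)e^{2\pi\left(\left(\frac1{24}-j\right)w+\frac{n_s}{k^2w}\right)}.
\]

\begin{lem}\label{lem:close}
For $n\ge2$ and $N:=\lfloor\sqrt n\rfloor$ we have
\[
\calT(n)=\sum_{k=1}^N\sum_h\omega_{h,k}\int_\R\calG_{h,k}(1+iv)\,dv+O_R\!\left(n^{\frac14}\log(n)\right).
\]
\end{lem}

\begin{proof}
By \eqref{eq:gen}, we have $\calT(n)=\int_i^{i+1}\frac{F(\tau)}{\eta(\tau)}e(-n_s\tau)\,d\tau$. We integrate along Rademacher's path of order $N$ \cite[Chapter 5]{Ap}. For each $\frac hk$ with $k\le N$, this path contains the arc
\[
\tau=\frac hk+\frac i{k^2w},\qquad w=1+iv,\qquad-\frac{k_1}k\le v\le\frac{k_2}k.
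\]
Here $k_1$ and $k_2$ are the denominators of the neighbors of $\frac hk$ in the Farey sequence of order $N$, so that $k+k_1$ and $k+k_2$ are at least $N+1$. The two half arcs at $0$ and $1$ are joined by periodicity, with $k_1=k_2=N$. Using $d\tau=(kw)^{-2}dv$, \eqref{eq:eta}, and the Fourier expansion of $\frac1\eta$, we get
\[
\calT(n)=\sum_{k=1}^N\sum_h\omega_{h,k}\int_{-k_1/k}^{k_2/k}\calG_{h,k}(1+iv)\,dv.
\]

Let $u:=k(1+|v|)$, so that $\frac u{\sqrt2}\le k|w|\le u$. Since $\re(\frac1w)=|w|^{-2}$, Lemma \ref{lem:bound} gives
\[
\calG_{h,k}(1+iv)\ll_Ru^{-\frac32}\log(2u)\,e^{\frac{4\pi n}{u^2}}.
\]
Outside the arc we have $u\ge N+1>\sqrt n$, so the exponential is bounded there. Extending all the integrals to $\R$ therefore introduces an error
\[
\ll_R\sum_{k=1}^N\sum_h\frac1k\int_{\sqrt n}^\infty u^{-\frac32}\log(2u)\,du\ll n^{\frac14}\log(n).\qedhere
\]
\end{proof}

Next we evaluate the integral over a complete circle exactly.

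\begin{lem}\label{lem:circle}
We have
\begin{multline*}
\int_\R\calG_{h,k}(1+iv)\,dv=\frac{2\pi}{k^{\frac52}}\Bigg(C_kW^*_{\frac12}\!\left(\tfrac1{24}\right)+A_{h,k}W_{\frac12}\!\left(\tfrac1{24}\right)+B_{h,k}W_{\frac32}\!\left(\tfrac1{24}\right)\\
+\frac k{2\pi}\sum_{\bm m\in\calM}c_{h,k}(\bm m)\,\Lambda_{\bm m}\!\left[W_{\frac12}\!\left(\tfrac1{24}-x\right)\right]\Bigg).
\end{multline*}
\end{lem}

\begin{proof}
Insert Theorem \ref{thm:transf} into $\calG_{h,k}$. For fixed $n$, the factor $e^{2\pi n_s/(k^2w)}$ is bounded on the line $w=1+iv$, and Lemma \ref{lem:Lambda}\,(1) shows that
\[
\sum_{j\ge0}p(j)e^{-2\pi j}\int_\R|w|^{-\frac32}\Bigg(\log(2|w|)+\sum_{\bm m\in\calM}\left\|e^{-2\pi wx}\right\|_{\bm m}\Bigg)dv<\infty.
\]
Hence the integral over $v$ may be moved inside the sums over $j$ and $\bm m$ and, by \eqref{eq:Fubini}, inside $\Lambda_{\bm m}$. The term $j=0$ then gives the right-hand side, by the definition of $W_\rho$ and $W_\rho^*$. A term with $j\ge1$ gives a multiple of the same expression with $\frac1{24}$ replaced by $\frac1{24}-j<0$, and this vanishes by \eqref{eq:W}.
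\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We substitute Lemma \ref{lem:circle} into Lemma \ref{lem:close} and identify the terms. By \eqref{eq:W}, we have, for $t>0$,
\begin{gather*}
W_{\frac12}(t)=\frac{\sqrt k}{(24n_s)^{\frac14}}(24t)^{\frac14}I_{\frac12}\!\left(X_k\sqrt{24t}\right),
\qquad
W_{\frac32}\!\left(\tfrac1{24}\right)=\frac{\sqrt k}{(24n_s)^{\frac14}}\,\frac{k}{2\sqrt{6n_s}}\,I_{\frac32}(X_k),\\
W^*_{\frac12}\!\left(\tfrac1{24}\right)=\frac{\sqrt k}{(24n_s)^{\frac14}}\left(\log\!\left(\frac{2\sqrt{6n_s}}k\right)I_{\frac12}(X_k)-\mathbb I_{\frac12}(X_k)\right).
\end{gather*}
After summation over $h$, the terms with $C_k$, $A_{h,k}$, and $B_{h,k}$ thus become the terms with $K^{[1]}$, $K^{[2]}$, and $K^{[3]}$.

The last term of \eqref{eq:Lambda} contributes only if $0<\mu<\frac1{24}$. This means that $\bm m=\pm\bm\alpha$ with $\alpha_1,\alpha_2\ge1$ and $\alpha_1\alpha_2<\frac R{24}$, and then $\sigma=\pm1$. The contribution of such a pair to Lemma \ref{lem:circle} is
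\[
\frac{\pi i}{k^{\frac32}}\big(c_{h,k}(\bm\alpha)-c_{h,k}(-\bm\alpha)\big)\,W_{\frac12}\!\left(\frac1{24}-\frac{\alpha_1\alpha_2}R\right).
\]
By \eqref{eq:K45}, this gives the term with $K^{[4]}$.

Finally, by \eqref{eq:W}, the integral in \eqref{eq:Lambda} extends only over $0\le x\le\frac1{24}$. On this interval $\frac x{\mu(x-\mu)}\ll\mu^{-2}$ uniformly, except for the finitely many $\bm m$ with $|\mu|\le1$. We may therefore sum over $\bm m$ under the integral sign. Grouping the $\bm m$ by their classes $R\bm\kappa+\bm\alpha$ modulo $Rk$, we obtain the contribution
\[
\frac1{k^{\frac32}}\sum_{\alpha_1,\alpha_2=0}^{R-1}\,\sum_{\kappa_1,\kappa_2=0}^{k-1}c_{h,k}(R\bm\kappa+\bm\alpha)
\PV\int_0^{\frac1{24}}\Phi_{k,R\bm\kappa+\bm\alpha}(x)\,W_{\frac12}\!\left(\tfrac1{24}-x\right)dx.
\]
By \eqref{eq:K45} and the substitution $t=\frac1{24}-x$, this gives the term with $K^{[5]}$.
\end{proof}

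\end{document}
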